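\documentclass[preprint,eqsecnum,aps]{revtex4}
\usepackage{amsmath,amssymb}
\def\eps{\varepsilon}
\def\cp{\mathop{\mathrm{cap}}}
\def\LL{{\cal L}}

\begin{document}

\title{Domain of convergence of the $\eps$ expansion for powers of the density in the Kraichnan model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A density advected by a Gaussian, white-in-time, compressible velocity field is studied in dimensions $d\ge3$. Instanton analysis has predicted that the $\eps$ expansions of the anomalous dimensions of all operators $\varphi^n$ converge in one disc, fixed by the pole of the pair exponent. It is proved that the expansions cannot represent the exponents in such a disc. The degrees of compressibility for which the series for $\varphi^n$ converges to the exponent on $0<\eps<\eps_0$ form a set of logarithmic capacity at most $C(d)/(n\eps_0)$. Apart from a small set of compressibilities, the range of validity of the expansion therefore shrinks at least as fast as $1/n$. The obstruction is a singularity near the incompressible point, detected by a collective motion of all $n$ particles.
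\end{abstract}

\maketitle

\section{Introduction}

The renormalization group gives scaling exponents as series in a parameter $\eps$. In dynamic models only two or three terms are usually within reach, and to use them at finite $\eps$ one has to know where the sum is singular. This knowledge normally comes from the instanton method \cite{Lipatov,Zinn}, which rests on the choice of a saddle point. The Kraichnan model \cite{Kraichnan} allows the outcome to be tested, since its exponents are also defined outside perturbation theory, by zero modes of closed differential operators \cite{GK,CFKL}. Here we carry out this test for the powers of a passive density.

The density obeys $\partial_t\varphi+\nabla\cdot(v\varphi)=\nu_0\Delta\varphi+f$, where $f$ is a large-scale source. The velocity is Gaussian and white in time, with the spectrum
\begin{equation}
\frac{P^\perp(k)+\alpha P^\parallel(k)}{(k^2+k_0^2)^{d/2+\eps}} .
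\end{equation}
The projectors $P^\perp$ and $P^\parallel$ are transverse and longitudinal. We put
\begin{equation}
\xi=2\eps,\qquad a=\frac{\alpha}{d-1+\alpha},\qquad \theta=a\xi ,
\end{equation}
so that $a\in[0,1)$ is the degree of compressibility. As $k_0\to0$, the structure tensor of the velocity becomes, up to a factor, $D=D_\perp+\theta h$ with
\begin{equation}
\label{D}
D_\perp(r)=|r|^\xi\Big[I+\frac{\xi}{d-1}(I-\hat r\hat r)\Big],\qquad
h(r)=|r|^\xi\,\frac{d\,\hat r\hat r-I}{d-1}.
\end{equation}
At $\nu_0=0$ the relative motion of $n$ Lagrangian particles is a diffusion with the generator
\begin{equation}
\label{L}
L=-\sum_{i\ne j}D(x_i-x_j):\partial_i\partial_j .
\end{equation}
The equal-time $n$-point function of the density evolves under the adjoint $L^*$ \cite{GV}. Following the zero-mode approach, we take the anomalous dimension $\gamma_n$ of $\varphi^n$ to be the degree of the positive homogeneous zero mode of $L^*$ that reduces to a constant at $a=0$. The precise definition is Eq.~(\ref{defs}).

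Adzhemyan and Antonov \cite{AA} calculated two orders of the series $\sum_N\gamma_n^{(N)}\eps^N$ and found the pair exponent exactly:
\begin{equation}
\label{known}
\gamma_n^{(1)}=-a\,d\,n(n-1),\qquad \gamma_2=-\frac{2a\eps\,(d+2\eps)}{1+2a\eps}.
\end{equation}
Andreanov, Komarova and Nalimov \cite{AKN} studied the large orders by means of an instanton in which two particles move and $n-2$ stay at rest. They concluded that, for every $n$,
\begin{equation}
\label{claim}
\gamma_n^{(N)}\sim(-2a)^N,\qquad N\to\infty .
\end{equation}
The pole of $\gamma_2$ would then be the nearest singularity of all the exponents, and they resummed the series on this basis. The conclusion was checked at $n=2$ and is used in later work \cite{KKN}.

The known coefficients, on the other hand, grow like $n^{N+1}$, both here and for the incompressible scalar, where three orders are available \cite{3loop}. This suggests that the effective parameter is $n\eps$. It does not decide the matter, because the entire function $n(1-e^{-n\eps})$ has the same property.

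Our result is the following. Let $d\ge3$ and $0<\eps\le1/4$. The exponent $\gamma_n$ has an asymptotic $\eps$ expansion, and $\gamma_n^{(N)}$ is a polynomial in $a$ of degree at most $N$. Denote by ${\cal E}(n,\eps_0)$ the set of $a\in[0,1)$ for which this series converges to $\gamma_n$ at every $\eps\in(0,\eps_0)$. We prove that
\begin{equation}
\label{main}
\cp{\cal E}(n,\eps_0)\le\frac{C(d)}{n\eps_0}\qquad\mbox{for all } n\ge2,\quad 0<\eps_0\le\frac14 .
\end{equation}
Here $\cp$ is the outer logarithmic capacity. The Lebesgue measure of a subset of the line is at most four times its capacity.

The picture of \cite{AKN} requires ${\cal E}(n,1/4)$ to contain the whole interval $(0,1)$, whereas by (\ref{main}) its measure is $O(1/n)$. Thus, for large $n$ and most $a$, either (\ref{claim}) is false or the series does not sum to the exponent. In either case the series does not represent $\gamma_n$ beyond $\eps=O(1/n)$.

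The proof treats the compressibility as a complex variable at fixed real $\eps$. A coercivity estimate shows that an exponent holomorphic near $a=0$ must vary slowly there. A variational bound of the Donsker--Varadhan type \cite{DV}, a rigorous relative of the large-$n$ instantons of \cite{Chertkov,BL}, shows that $\gamma_n$ does not. Potential theory then transfers the singularity from $a$ to $\eps$. This last device is due to Ilyashenko and P\'erez-Marco, who used it in small-divisor problems \cite{PM}. The degeneracy of $L$ at collisions was analyzed for fixed $n$ by Hakulinen \cite{Hak}, but we need estimates with the correct dependence on $n$.

Section II contains these estimates. The zero modes and their expansion are constructed in Section III. Complex compressibility is the subject of Section IV, and the variational bound is evaluated in Section V. Section VI combines the two and proves (\ref{main}). What remains open is listed in the Conclusions. Except in Section III, the positive constants $C,c$ depend only on $d$ unless a dependence is indicated.

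\section{The diffusion matrix of $n$ particles}

The configuration space is $X=\{x=(x_1,\dots,x_n):\sum x_j=0\}$, of dimension $m=d(n-1)$. Functions on $X$ are identified with translation-invariant functions. Momenta $p$ satisfy $\sum p_j=0$, and displacements $w$ are defined up to a common vector. We write
$$r_{ij}=|x_i-x_j|,\qquad \delta_j=\min_{i\ne j}r_{ij},\qquad \delta=\min_j\delta_j,$$
and consider only configurations with $\delta>0$. Throughout, $\xi\le1/2$. The symbol of $L$ is
\begin{equation}
A[p,p']=-\sum_{i\ne j}p_i\cdot D(x_i-x_j)p'_j,\qquad A=A_\perp+\theta B .
\end{equation}
We abbreviate $A[p]=A[p,\bar p]$. When $A$ is positive, $A^{-1}[w]=\sup_p|p\cdot w|^2/A[p]$. Since $\nabla\cdot D_\perp=0$ and $\nabla\cdot h=(d+\xi)|r|^{\xi-2}r$, we have
\begin{equation}
\label{b}
L=\nabla\cdot A\nabla-b\cdot\nabla,\qquad b_j=\theta(d+\xi)\sum_{i\ne j}r_{ij}^{\xi-2}(x_j-x_i).
\end{equation}

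The Fourier representation of the incompressible part is
\begin{equation}
A_\perp[p]=c_\xi\int\Big|P^\perp(k)\sum_jp_je^{ik\cdot x_j}\Big|^2\frac{dk}{|k|^{d+\xi}} .
\end{equation}
The trace of (\ref{D}) gives $d+\xi=c_\xi(d-1)\int(1-\cos k_1)|k|^{-d-\xi}dk$, whence $c_\xi\ge c\xi$. The form $A_\perp+\xi B$ has a similar representation with $P^\parallel$. Hence $A\ge(1-a)A_\perp$ for $0\le a<1$.

Let $v$ be a smooth, compactly supported solenoidal field with $v(x_j)=w_j+\mbox{const}$. The Cauchy--Schwarz inequality gives
\begin{equation}
\label{interp}
A_\perp^{-1}[w]\le\frac C\xi\int|k|^{d+\xi}|\hat v|^2dk .
\end{equation}
Suppose that $v=\sum_lv_l$ is a finite sum over integers $l$, which label the scales $e^l$. The sum $\sum_l(e^l|k|)^{d+\xi}/(1+(e^l|k|)^{2d})$ is bounded in $k$. A second use of Cauchy--Schwarz therefore yields
\begin{equation}
\label{scales}
A_\perp^{-1}[w]\le\frac C\xi\sum_le^{-l\xi}M_l,\qquad
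M_l=e^{-ld}\int\big(|v_l|^2+e^{2ld}|\nabla^dv_l|^2\big).
\end{equation}

The fields $v_l$ are built from the following blocks. Let $Y$ be a group of particles of diameter at most $ze^l$, $z\ge1$, at a distance at least $e^l$ from the other particles. Take a function $\chi$ equal to 1 near $Y$ and to 0 at distances above $e^l/3$ from $Y$, with $|\nabla^j\chi|\le Ce^{-jl}$ for $j\le d+1$. With the origin in $Y$, the field
\begin{equation}
\label{block}
v^\mu(y)=\frac1{d-1}\,\partial_\nu\big[\chi(y)(U^\mu y^\nu-U^\nu y^\mu)\big]
\end{equation}
is solenoidal and equals the constant vector $U$ on $Y$. It contributes at most $Cz^{d+2}|U|^2$ to $M_l$. Blocks of disjoint groups have disjoint supports.

Put $T=\lceil1/\xi\rceil$. For each particle $j$, use single-particle blocks with $U=w_j/T$ at the $T$ largest scales $e^l\le\delta_j$. Equation (\ref{scales}) then gives the first of the inequalities
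\begin{equation}
\label{single}
A_\perp^{-1}[w]\le C\sum_j\delta_j^{-\xi}|w_j|^2,\qquad A_\perp[p]\ge c\sum_j\delta_j^\xi|p_j|^2 .
\end{equation}
The second follows by testing $p$ against $w_j=\delta_j^\xi p_j$.

The next estimate allows for cancellations between nearby particles. We show that
\begin{equation}
\label{holder}
\mbox{if }|w_i-w_j|\le r_{ij}^{\xi/2}\mbox{ for all }i,j,\mbox{ then }
A_\perp^{-1}[w]\le C\Theta,
\end{equation}
where $\Theta=n^\xi\big[n+(n\xi\lambda)^{d+2}\big]$ and $\lambda=1+\ln n$.

Take a minimal spanning tree of the configuration. Call a $\rho$-cluster a component of the forest formed by its edges of length at most $\rho$. Different $\rho$-clusters are more than $\rho$ apart. Let $\rho_q=e^{qT}$ for integer $q$, and let $n_q$ be the number of edges with length in $(\rho_{q-1},\rho_q]$, so that $\sum n_q=n-1$. Denote by $\pi_q(j)$ the smallest index in the $\rho_q$-cluster of $j$. Up to a constant,
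$$w=\sum_qw^q,\qquad w^q_j=w_{\pi_q(j)}-w_{\pi_{q+1}(j)} .$$
The term $w^q$ is constant on $\rho_q$-clusters and is nonzero on at most $n_{q+1}$ of them. Moreover $|w^q_j|^2\le(n\rho_{q+1})^\xi$.

Let $\nu_l$ count the edges with length in $(e^l/n,e^l]$. Each edge is counted at most $\lambda$ times, so $\sum\nu_l\le n\lambda$. Call $l$ good if $\nu_l\le2n\lambda/T$. Fewer than $T/2$ integers fail to be good. Hence the set $G_q$ of good $l$ in $((q-1)T,qT]$ has at least $T/2$ elements.

For $l\in G_q$, the term $w^q$ is constant on $e^l$-clusters and is nonzero on at most $n_q+n_{q+1}$ of them. A cluster $Y$ containing $\nu_Y$ of the $\nu_l$ counted edges has diameter at most $(\nu_Y+1)e^l$. Represent $w^q/|G_q|$ at the scale $e^l$ by the blocks (\ref{block}). Since $\rho_{q+1}^\xi\le Ce^{l\xi}$,
$$e^{-l\xi}M_l\le Cn^\xi T^{-2}\big(n_q+n_{q+1}+\nu_l^{d+2}\big).$$
Summation in (\ref{scales}) gives
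$$A_\perp^{-1}[w]\le Cn^\xi\Big(n+\xi\sum_{l\ \rm good}\nu_l^{d+2}\Big).$$
The last sum is at most $(2n\lambda\xi)^{d+1}n\lambda$, which proves (\ref{holder}).

We can now compare $B$ with $A_\perp$. With $h(0)=0$ one has $|h(r)-h(r')|\le C|r-r'|^\xi$, uniformly in $\xi$. This follows from $|\nabla h|\le C|r|^{\xi-1}$ when $|r-r'|\le|r|/2$, and from $|h|\le C|r|^\xi$ otherwise. Consider
$$(Bp)_j-(Bp)_k=-\sum_i\big[h(x_j-x_i)-h(x_k-x_i)\big]p_i .$$
When $i$ is replaced by $i'$, the bracket changes by at most $C\min(r_{jk},r_{ii'})^\xi\le Cr_{jk}^{\xi/2}r_{ii'}^{\xi/2}$. By (\ref{holder}), the sum is at most $Cr_{jk}^{\xi/2}(\Theta A_\perp[p])^{1/2}$ in modulus. Applying (\ref{holder}) again, now to $w=Bp$, we obtain
\begin{equation}
\label{B}
|B[p,p']|\le C_1\Theta\,\big(A_\perp[p]A_\perp[p']\big)^{1/2},
\end{equation}
where $C_1=C_1(d)\ge1$. In particular, $A$ and $A_\perp$ are comparable, uniformly in $x$, for each $\theta$ in the interval
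\begin{equation}
J=\big(-1/(2C_1\Theta),\ \xi\big).
\end{equation}
This interval contains the physical values $0\le\theta<\xi$ and some negative ones.

\section{Zero modes and their $\eps$ expansion}

In this section $n$ is fixed, $\theta\in J$, and the constants may depend on all the parameters. In the spirit of \cite{BNV}, define
\begin{equation}
\label{defs}
\begin{gathered}
s_n=\sup\{s:\ Lu\le0\mbox{ for some }u>0\mbox{ homogeneous of degree }-s\},\\
\gamma_n=s_n-s^0,\qquad s^0=m+\xi-2 .
\end{gathered}
\end{equation}
The function $u$ has to be $C^2$ only where $\delta>0$. We shall see that $\gamma_n$ is the degree of a positive zero mode of $L^*$.

Collisions are removed by the cutoffs $\chi_\eta=\prod_{i<j}\chi_0(r_{ij}/\eta)$, where $\chi_0$ vanishes on $[0,1]$ and equals 1 on $[2,\infty)$. They satisfy
\begin{equation}
\label{cut}
A[\nabla\chi_\eta]\le C\delta^{\xi-2}\,{\bf 1}_{\delta\le2\eta}.
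\end{equation}
Because $d\ge3$, the function $\delta^{-5/2}$ is locally integrable.

We begin with an upper bound. Let $\Gamma$ be a positive $d\times d$ matrix and put $g_j=\Gamma^{-1}x_j$. Let $\langle\cdot\rangle$ be the average over $X$ with the normalized Gaussian weight $e^{-g\cdot x/2}$. For $u$ as in (\ref{defs}), the function $\phi=\ln u$ satisfies $L\phi+A[\nabla\phi]\le0$ and $x\cdot\nabla\phi=-s$. Integration by parts with a compactly supported cutoff $\chi$ gives
$$\langle\chi^2A[\nabla\phi]\rangle\le\big\langle\chi\nabla\phi\cdot\big(\chi(b-Ag)+2A\nabla\chi\big)\big\rangle .$$
Hence, for any $\kappa>0$,
$$s\langle\chi^2\rangle\le\big\langle\chi\nabla\phi\cdot\big(\chi(\kappa b-\kappa Ag-x)+2\kappa A\nabla\chi\big)-\kappa\chi^2A[\nabla\phi]\big\rangle .$$
Maximize the right side pointwise over $\chi\nabla\phi$. Then let $\chi\to1$ with $\langle A[\nabla\chi]\rangle\to0$, which is possible by (\ref{cut}). The result is
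\begin{equation}
\label{DV}
s_n\le\frac1{4\kappa}\big\langle A^{-1}[x+\kappa Ag-\kappa b]\big\rangle .
\end{equation}
By (\ref{single}), the right side is finite.

Let $\Sigma$ be the unit sphere of $X$ with the collisions removed. It is connected. Extend functions on $\Sigma$ with degree zero, and put $\LL_\sigma f=L(|x|^\sigma f)|_\Sigma$. The divergence of a field of degree $1-m$ has zero integral over the sphere. Therefore, if $\psi$ has compact support in $\Sigma$,
\begin{equation}
\label{green}
\int_\Sigma\psi\LL_\sigma f=-\int_\Sigma\Big\{A\big[\nabla(|x|^{-s^0-\sigma}\psi),\nabla(|x|^\sigma f)\big]+\psi\,b\cdot\nabla(|x|^\sigma f)\Big\}.
\end{equation}

A barrier at the collisions comes from the exact relation
\begin{equation}
\label{pair}
Lr_{ij}^\sigma=2\sigma\big[d+\xi+(1+\theta)(\sigma-2)\big]r_{ij}^{\sigma+\xi-2}.
\end{equation}
For $-1/4\le\sigma<0$ the bracket is at least $1/8$. Put
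$$V_\beta=\sum_{i<j}r_{ij}^{-\beta}\quad(0<\beta\le1/4),\qquad \omega=\delta^{1-\xi/2}.$$
Then $LV_\beta\le-c\,\omega^{-2}V_\beta$. On $\Sigma$, multiplication by a power of $|x|$ adds only terms of size $\omega^{-1}V_\beta$, since $A[\nabla r_{ij}]\le Cr_{ij}^\xi$. For real $\sigma$ in a bounded set we thus have
\begin{equation}
\label{barrier}
\LL_\sigma V_\beta\le(C-c\,\omega^{-2})V_\beta ,
\end{equation}
with constants independent of $\xi$ and $\theta$.

The barrier implies a comparison rule. Let $P=\LL_\sigma-\mu$ with real $\mu$. \emph{If $Pf\ge0$, where $f$ is positive somewhere and $f=o(V_{1/4})$ as $\delta\to0$, then there is no $u>0$ with $Pu<0$.} Suppose there were. Choose a compact set $\Omega$ that contains a point where $f>0$ and outside which $PV_{1/4}<0$. Let $M=\max_\Omega f/u$. For $\eta>0$, the ratio $f/(Mu+\eta V_{1/4})$ is below 1 on $\Omega$ and tends to zero at the collisions. It has no positive local maximum outside $\Omega$, because its denominator is a strict supersolution there. Letting $\eta\to0$, we find that $f/u$ attains a positive maximum, which is impossible for the same reason.

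Next we need local coordinates in which $L$ is uniformly elliptic. Around $x\in\Sigma$ use the chart
$$y\mapsto x+c\,\omega(x)A_\perp(x)^{1/2}y,\qquad |y|<1,$$
with small $c$. A step $dy$ changes $x_i-x_j$ by at most $Cc\,\omega r_{ij}^{\xi/2}|dy|\le Cc\,r_{ij}|dy|$. It therefore changes $A_\perp[p]$ and $B[p]$ by at most
$$Cc\,\omega\sum_{i\ne j}r_{ij}^{3\xi/2-1}|p|^2|dy|\le Cc\,\delta^\xi|p|^2|dy|\le Cc\,A_\perp[p]\,|dy|,$$
where (\ref{single}) was used. In these charts $\omega^2L$ is uniformly elliptic with uniformly Lipschitz coefficients.

For $0<\beta<1/4$, let ${\cal C}^2_\beta$ consist of the functions on $\Sigma$ whose $C^{2,1/2}$ norm in the chart at $x$ is $O(V_\beta(x))$. Define ${\cal C}^0_\beta$ likewise, with the $C^{0,1/2}$ norm and the weight $\omega^{-2}V_\beta$. The operator $\LL_\sigma:{\cal C}^2_\beta\to{\cal C}^0_\beta$ is bounded and is a polynomial in $\sigma$ and $\theta$. The inclusion ${\cal C}^2_\beta\subset{\cal C}^0_\beta$ is compact.

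For large $\mu$, solve $(\mu-\LL_\sigma)f=F$ with zero boundary values on an exhaustion of $\Sigma$. By (\ref{barrier}), the solutions are bounded by a multiple of $V_\beta$. The interior Schauder estimates \cite{GT} give a limit in ${\cal C}^2_\beta$, which is unique by the comparison rule. Thus the resolvent $G=(\mu-\LL_\sigma)^{-1}$ exists and is compact on ${\cal C}^0_\beta$.

Let ${\cal B}$ be the Banach lattice of continuous functions that are $o(V_{1/4})$. By the interior $L^p$ estimates \cite{GT}, $G$ is also compact on ${\cal B}$. It maps each of ${\cal B}$ and ${\cal C}^0_\beta$ into the other, so its nonzero spectrum is the same in both. By the strong maximum principle, it makes nonzero nonnegative functions strictly positive. The Krein--Rutman theorem \cite{Schaefer} then states that its spectral radius is a positive, algebraically simple eigenvalue, with positive right and left eigenfunctions.

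Let $\Lambda(\sigma,\theta)$ be the corresponding eigenvalue of $\LL_\sigma$. Being simple and isolated, it is real-analytic in both arguments \cite{Kato}. By the comparison rule, $\Lambda$ is the least $\mu$ for which $\LL_\sigma f\le\mu f$ has a positive solution. Taking geometric means of such solutions shows that $\Lambda$ is convex in $\sigma$. The functions $1$ and $V_{1/8}$ give $\Lambda(0,\theta)=0$ and $\Lambda(-1/8,\theta)<0$. By (\ref{DV}), $\Lambda$ is positive for large negative $\sigma$.

It follows that $\sigma=-s_n$ is the only nonzero root of $\Lambda$ and that it is simple. Hence \emph{$s_n$ is real-analytic in $\theta\in J$}. The right eigenfunction $f$ at this root obeys
\begin{equation}
\label{reg}
f\le CV_{1/8},\qquad A[\nabla f]\le C\delta^{\xi-2}V_{1/8}^2 .
\end{equation}
By (\ref{green}), the left eigenfunction multiplied by $|x|^{\gamma_n}$ is a positive zero mode of $L^*$. This duality of exponents is familiar from \cite{BGK}. For $n=2$, Eq.~(\ref{pair}) reproduces $\gamma_2$ in (\ref{known}).

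At $\theta=0$, use (\ref{green}) with $\sigma=-s^0$, $\psi=\chi_\eta$ and the principal eigenfunction $f$, which also obeys (\ref{reg}). The right side tends to zero by (\ref{cut}), so $\Lambda(-s^0,0)=0$. Thus
\begin{equation}
\label{s0}
s_n|_{\theta=0}=s^0 .
\end{equation}

It remains to construct the expansion at fixed $a$. At $\xi=\theta=0$ the operator $L$ is the Laplacian, and the preceding theory applies to it. The operator $\LL_{2-m}=\Delta_\Sigma:{\cal C}^2_\beta\to{\cal C}^0_\beta$ is Fredholm. The constants form its kernel and a complement to its range, and $\partial_\sigma\LL_\sigma1=2-m\ne0$ at $\sigma=2-m$.

Each Taylor coefficient of $D$ in $\xi$ is affine in $a$ and contains only logarithmic singularities. These are absorbed by an arbitrarily small increase of $\beta$. Substitute $s=m-2+\sum s^{(N)}\xi^N$ and $f=1+\sum f_N\xi^N$, with $\int_\Sigma f_N=0$, into $\LL_{-s}f=0$. At order $N$ one gets
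$$\Delta_\Sigma f_N+(m-2)s^{(N)}=\mbox{terms built from lower orders}.$$
By induction this determines $s^{(N)}$ and $f_N\in\bigcap_\beta{\cal C}^2_\beta$, and both are polynomials in $a$ of degree at most $N$. At first order, (\ref{green}) gives the value of $\gamma_n^{(1)}$ in (\ref{known}).

Let $\tilde s,\tilde f$ be the sums truncated at order $M$, and let $V=V_{1/8}$. From here to the end of the section, the constants are independent of small $\xi$. Taylor's formula gives, at $\sigma=-\tilde s$,
$$|\LL_\sigma\tilde f|\le C\xi^{M+1}\omega^{-2}V,\qquad
\partial_\sigma\LL_\sigma\tilde f=2-m+O(\xi)\,\omega^{-2}V .$$
Put $f_\pm=\tilde f\pm C_2\xi^{M+1}V$ and $s_\pm=\tilde s\mp C_3\xi^{M+1}$. By (\ref{barrier}), for large $C_2$ and sufficiently small $\xi$,
$$\pm\LL_{-s_\pm}f_\pm\le\xi^{M+1}\big[(CC_2-\omega^{-2})V-(m-2)C_3\big].$$
The right side is negative if $C_3$ is large enough. Since $|\tilde f-1|\le C\xi V^{1/(M+2)}$, the function $f_+$ is positive for small $\xi$. Hence $s_n\ge s_+$. The function $f_-$ is positive somewhere, so the comparison rule gives $\Lambda(-s_-,\theta)\ge0$, that is, $s_n\le s_-$. We have proved that, for every $M$,
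\begin{equation}
\label{series}
\gamma_n=\sum_{N=1}^M\gamma_n^{(N)}(a)\,\eps^N+O(\eps^{M+1}),\qquad \deg\gamma_n^{(N)}\le N .
\end{equation}

\section{Complex values of the compressibility}

From now on we set
\begin{equation}
\label{K}
\xi=K/n,\qquad K\ge1,\qquad n\ge n_0(K).
\end{equation}
The threshold $n_0(K)$ is taken so large that $\xi$ is small, $n^\xi\le2$, $\xi n^{2/d}\le1$ and $\Theta\le3n$. The constants $C,c$ below do not depend on $K$.

By (\ref{B}), the term $\theta B$ is of relative size $n|\theta|$. We show that the same is true of the drift $b$. Fix all particles except the $j$th. The set $\{x_j:\delta_j<\rho\}$ is covered by fewer than $n$ balls of radius $\rho$. The symmetric decreasing rearrangement of $\delta_j^{-2}$ is therefore at most $n^{2/d}|x_j|^{-2}$. The rearrangement and Hardy inequalities \cite{LL} give
$$\int\delta_j^{-2}|F|^2dx_j\le Cn^{2/d}\int|\nabla_jF|^2dx_j,\qquad
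\int r_{ij}^{-2}|F|^2dx_j\le C\int|\nabla_jF|^2dx_j .$$

Take $F=\delta_j^{\xi/2}u$, where $u$ is smooth with compact support in $\{\delta>0\}$. Since $|\nabla_j\delta_j|\le1$ and $\xi^2n^{2/d}$ is small, the first inequality implies $\int|\nabla_jF|^2\le C\int\delta_j^\xi|\nabla_ju|^2$. Young's inequality gives $\delta_j^{-2\xi}r_{ij}^{2\xi-2}\le\xi\delta_j^{-2}+r_{ij}^{-2}$. Hence
$$\int\delta_j^{-\xi}r_{ij}^{2\xi-2}|u|^2dx_j\le C\int\delta_j^\xi|\nabla_ju|^2dx_j .$$
Integrate over the remaining relative coordinates, sum over $i$ and $j$, and use (\ref{single}):
\begin{equation}
\label{hardy}
\int_X\sum_{i\ne j}\delta_j^{-\xi}r_{ij}^{2\xi-2}|u|^2\le Cn\int_XA_\perp[\nabla u].
\end{equation}
By (\ref{b}) and (\ref{single}),
$$A_\perp^{-1}[b]\le Cn|\theta|^2\sum_{i\ne j}\delta_j^{-\xi}r_{ij}^{2\xi-2}.$$
Together with (\ref{hardy}), this gives $|\int\bar u\,b\cdot\nabla u|\le Cn|\theta|\int A_\perp[\nabla u]$. Consequently there is $c_0=c_0(d)\le1/(6C_1)$ such that
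\begin{equation}
\label{coerc}
-{\rm Re}\int_X\bar uLu\ge\frac12\int_XA_\perp[\nabla u]\qquad\mbox{for all complex }|\theta|<c_0/n .
\end{equation}
The real points of this disc belong to $J$, and $A\ge A_\perp/2$ at those points.

To pass to the sphere, let $H$ be the completion of $C_c^\infty(\Sigma)$ in the norm
$$\|f\|_H^2=\int_\Sigma\big(A_\perp[\nabla f]+\delta^{\xi-2}|f|^2\big).$$
The potential tends to infinity at the collisions, so the embedding $H\subset L^2(\Sigma)$ is compact. On $\Sigma$ we have $A_\perp^{-1}[b]\le C_n\delta^{\xi-2}$, while $A_\perp[\nabla|x|]$ and $b\cdot x$ are bounded. Formula (\ref{green}) therefore defines a bounded operator $\LL_\sigma:H\to H^*$, polynomial in $\sigma$ and $\theta$. Every term that depends on $\sigma$ is bounded by a multiple of $\|f\|_{L^2}\|\psi\|_H+\|f\|_H\|\psi\|_{L^2}$. Hence $\LL_\sigma-\LL_{\sigma'}$ is compact.

Let ${\rm Re}\,\sigma=-s^0/2$. Substitute $u=|x|^\sigma f\,\zeta(M^{-1}\ln|x|)$, with a fixed bump function $\zeta$, into (\ref{hardy}) and (\ref{coerc}). Divide by $M$ and let $M\to\infty$. Both inequalities then hold with integrals over $\Sigma$ and $u=|x|^\sigma f$. They give
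$$-{\rm Re}\int_\Sigma\bar f\LL_\sigma f\ge c_{n,\sigma}\|f\|_H^2 .$$
Thus, for $|\theta|<c_0/n$, the operator $\LL_\sigma$ is invertible on the line ${\rm Re}\,\sigma=-s^0/2$ and is Fredholm of index zero for all $\sigma$.

For real $\theta$, the eigenfunction (\ref{reg}) belongs to $H$, because $\chi_\eta f\to f$ in the norm of $H$ by (\ref{cut}). So $\LL_{-s_n(\theta)}$ is not invertible.

Suppose now that $s_n(\theta)$ extends holomorphically to the disc $|\theta|<c_0/n$. A holomorphic Fredholm family on a disc is either nowhere invertible or invertible outside a discrete set \cite{Kato}. The first alternative must hold for $\LL_{-s_n(\theta)}$. Hence $s_n(\theta)$ never meets the line ${\rm Re}\,s=s^0/2$. By (\ref{s0}), it stays to the right of this line.

Carath\'eodory's inequality for functions of positive real part now bounds the $k$th Taylor coefficient of $s_n(\theta)$ by $s^0(n/c_0)^k$. Summing the even orders and using $s^0\le dn$, we find that \emph{holomorphy in the disc $|\theta|<c_0/n$ implies}
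\begin{equation}
\label{lower}
s_n(\tau/n)+s_n(-\tau/n)-2s^0\ge-\frac{3d}{c_0^2}\,n\tau^2,\qquad 0<\tau\le c_0/2 .
\end{equation}

\section{Collapse of a stirred cloud of particles}

We now evaluate (\ref{DV}) at $\theta=\pm\tau/n$, with $0<\tau\le c_0/2$. That bound can be read as the cost of contracting a Gaussian cloud of shape $\Gamma$. The incompressible part of the flow can hold the cloud in a non-spherical shape at a cost of order $1/\xi=n/K$. For large $K$ this is cheap, and different shapes can be used for the two signs of $\theta$.

Put $z=\kappa Ag-x+\kappa b$. The vector in (\ref{DV}) is $2\kappa Ag-z$, and
$$A^{-1}[2\kappa Ag-z]=4\kappa\,g\cdot x-4\kappa^2g\cdot b+A^{-1}[z].$$
Gaussian integration by parts gives $\langle g\cdot x\rangle=m$ and $\langle g\cdot b\rangle=\langle\nabla\cdot b\rangle$. Therefore
\begin{equation}
\label{trial}
\begin{gathered}
s_n(\theta)\le m-\theta\,n(n-1)Q_\Gamma+\frac1{4\kappa}\langle A^{-1}[z]\rangle,\\
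Q_\Gamma=\kappa(d+\xi)(d+\xi-2)\langle r_{12}^{\xi-2}\rangle .
\end{gathered}
\end{equation}
Choose $\kappa=d/{\rm tr}\,\Gamma^{-1}$, so that $S=\kappa\Gamma^{-1}-I$ is traceless.

For the round cloud $\Gamma=I$, one has $Q_I\to d/2$ as $\xi\to0$. For the needle $\Gamma={\rm diag}(\Gamma_1,1,\dots,1)$, one has $\kappa\le d/(d-1)$, and $\langle r_{12}^{-2}\rangle\to0$ as $\Gamma_1\to\infty$. We can thus fix a needle $\Gamma'$, depending only on $d$, such that
\begin{equation}
\label{Q}
Q_I-Q_{\Gamma'}\ge1\qquad\mbox{for all small }\xi .
\end{equation}

For either shape, write $x_j=y_j-\bar y$, where the $y_j$ are independent centered Gaussian vectors with covariance $\Gamma$ and $\bar y$ is their mean. Denote by $\|\cdot\|_p$ the $L^p$ norm for this distribution. We have $\langle\delta_j^{-1}\rangle\le\sum_i\langle r_{ij}^{-1}\rangle\le Cn$, so Jensen's inequality gives $\|\delta_j^{-\xi}\|_5\le(Cn)^\xi\le C$. By (\ref{single}) and H\"older's inequality,
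\begin{equation}
\label{avg}
\langle A^{-1}[w]\rangle\le C\sum_j\|w_j\|_{5/2}^2 .
\end{equation}
We estimate separately the three parts of
$$z=\kappa(\theta Bg+b)+\kappa(A_\perp g-g)+Sx .$$

Each component of the first part is $\theta$ times a sum of $n-1$ terms bounded in $L^{5/2}$. By (\ref{avg}), this part costs at most $Cn\tau^2$.

For the second part, put $E=D_\perp-I$, so that $|E(r)|\le C\xi(1+|\ln|r||)(1+|r|)$. Since $\sum g_i=0$,
$$(A_\perp g-g)_j=-\sum_{i\ne j}E(y_j-y_i)\Gamma^{-1}y_i+\Big(\sum_{i\ne j}E(y_j-y_i)\Big)\Gamma^{-1}\bar y .$$
Given $y_j$, the terms of the first sum are independent. Their means vanish by Gaussian integration by parts, because $\nabla\cdot E=0$. The $L^4$ norm of this sum is thus $O(\xi\sqrt n)$. The same bound holds for the second term, since $\|\bar y\|_8=O(n^{-1/2})$. This part costs at most $Cn^2\xi^2=CK^2$.

The third part equals $Sy_j$ up to a common vector. Let $\chi$ be a smooth compactly supported function equal to 1 on the unit ball. For $\rho\ge1$ put
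$$v^\mu(y)=\frac1d\,\partial_\nu\Big[\chi(y/\rho)\big((Sy)^\mu y^\nu-(Sy)^\nu y^\mu\big)\Big].$$
This field is solenoidal and satisfies $|v(y)|\le C|y|$. Because ${\rm tr}\,S=0$, it equals $Sy$ for $|y|\le\rho$. By (\ref{interp}), the displacement $v(y_j)$ costs at most $C_\rho/\xi$. The remainder satisfies $\|Sy_j-v(y_j)\|_{5/2}\le C/\rho$, and so costs at most $Cn\rho^{-2}$.

Apply (\ref{trial}) with the round cloud at $\theta=\tau/n$ and with the needle at $\theta=-\tau/n$. Adding the results and using (\ref{Q}) and $m-s^0\le2$, we get
\begin{equation}
\label{upper}
s_n(\tau/n)+s_n(-\tau/n)-2s^0\le-\tau(n-1)+C\big(n\tau^2+n\rho^{-2}+K^2\big)+\frac{C_\rho\,n}K .
\end{equation}
No assumption of holomorphy enters this inequality.

\section{The singularity and the domain of convergence}

The negative term in (\ref{upper}) is linear in $\tau$, while (\ref{lower}) allows only a quadratic one. Fix the parameters in the following order:
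\begin{enumerate}
\item $\tau\le c_0/2$, with $(C+3d/c_0^2)\tau\le1/4$;
\item $\rho$, with $C\rho^{-2}\le\tau/8$;
\item $K\ge1$, with $C_\rho/K\le\tau/8$.
\end{enumerate}
All three depend only on $d$. The two inequalities together would now give $\tau n/2\le\tau+CK^2$, which fails for large $n$.

Recall that $\theta=aK/n$, and let $\eps_1=K/(2n)$. We have proved that \emph{for $n\ge n_1(d)$, the function $a\mapsto\gamma_n(\eps_1,a)$ is real-analytic on $(-c_0/K,1)$ but has no holomorphic extension to the disc $|a|<c_0/K$.} For comparison, the pole of the pair exponent (\ref{known}) at the same $\eps$ lies at $a=-n/K$.

To pass to the $\eps$ expansion we use the Bernstein--Walsh inequality \cite{Ransford}. If $F\subset[0,1]$ is compact with positive capacity and $P$ is a polynomial of degree at most $N$, then
$$|P(a)|\le e^{Ng_F(a)}\max_F|P|,\qquad g_F(a)=\int\ln|a-a'|\,d\mu_F(a')-\ln\cp F ,$$
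where $\mu_F$ is the equilibrium measure. For complex $|a|\le1$ this gives
\begin{equation}
\label{BW}
|P(a)|\le(2/\cp F)^N\max_F|P| .
\end{equation}

Let $n\ge n_1$, and suppose that the series (\ref{series}) sums to $\gamma_n$ at $\eps=\eps_1$ for uncountably many $a\in[0,1)$. For $\varkappa>0$ consider the increasing compact sets
$$F_M=\{a\in[0,1]:\ |\gamma_n^{(N)}(a)|\le M(2\varkappa n)^N\mbox{ for all }N\}.$$
If $\cp F_M>2K\varkappa$ for some $M$, then (\ref{BW}) gives
$$|\gamma_n^{(N)}(a)|\,\eps_1^N\le M\big(2K\varkappa/\cp F_M\big)^N,\qquad|a|\le1 .$$
The series at $\eps_1$ then converges to a function holomorphic in the unit disc. This function agrees with $\gamma_n(\eps_1,a)$ on a set that has an accumulation point in $[0,1)$. By real analyticity the two agree on all of $(-c_0/K,1)$, contrary to the statement just proved.

Hence $\cp F_M\le2K\varkappa$ for every $M$. Outer capacity is continuous along increasing unions, so under the above supposition
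\begin{equation}
\label{growth}
\cp\Big\{a\in[0,1]:\ \limsup_{N\to\infty}|\gamma_n^{(N)}(a)|^{1/N}\le\varkappa n\Big\}\le2K\varkappa\qquad\mbox{for all }\varkappa>0 .
\end{equation}
That is, outside a small set of $a$ the coefficients grow, along a subsequence, at least like $(\varkappa n)^N$. This is to be compared with (\ref{claim}).

The bound (\ref{main}) follows. If $n<n_1$ or $\eps_0\le\eps_1$, it holds for large $C(d)$ because $\cp[0,1]=1/4$. It also holds if ${\cal E}(n,\eps_0)$ is countable, since the capacity is then zero. In the remaining case the supposition is satisfied, and ${\cal E}(n,\eps_0)$ lies in the set (\ref{growth}) with $\varkappa=1/(n\eps_0)$.

Finally, let $R_c(n,a)$ be the supremum of the $\eps_0\le1/4$ for which $a\in{\cal E}(n,\eps_0)$, or zero if there are none. By (\ref{main}), the set of $a$ with $nR_c(n,a)>M$ for all large $n$ is an increasing union of sets of capacity at most $C(d)/M$. Letting $M\to\infty$, we obtain
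\begin{equation}
\label{liminf}
\liminf_{n\to\infty}\,nR_c(n,a)<\infty
\end{equation}
for all $a$ outside a set of zero capacity, and in particular for almost every $\alpha$.

The only property of the coefficients used in this section is the bound on their degree. The diagrammatic series \cite{AA} has this property directly. An $N$-loop diagram contains $N$ velocity propagators, each linear in $\alpha$, and the fixed-point coupling is proportional to $\eps/(d-1+\alpha)$.

\section{Conclusions}

In every dimension $d\ge3$, the $\eps$ expansion of the anomalous dimension of $\varphi^n$ can represent the exponent only for $\eps=O(1/n)$, apart from the small sets of compressibilities described by (\ref{main}) and (\ref{liminf}). In particular, for large $n$ the pair pole $\eps=-(d-1+\alpha)/(2\alpha)$ does not set the domain of convergence. Extracting this pole therefore does not provide a convergent representation of the high-order exponents, and the resummed series should not be used to decide whether they saturate. The singularity found here lies near the incompressible point. It appears because a cloud of $n$ particles can lower the cost of its collapse by changing shape, a motion that a two-particle instanton does not contain.

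The result is an upper bound, and several questions remain. We have not determined whether the series converges at all for a given $n\ge3$. Nor have we excluded that it converges in a larger disc to a function other than the exponent. The method does not decide any single prescribed value of $\alpha$, and the constant $C(d)$ has not been computed. The case $d=2$ requires a separate treatment, because the Hardy inequality of Section IV fails there.

\end{document}
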